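\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Mov}{\mathcal{M}^{\ov}}
\newcommand{\Xfr}{\mathfrak{X}^{\mathrm{fr}}}
\newcommand{\Xe}{\mathcal{X}_e}
\newcommand{\Xm}{\mathcal{X}_m}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
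\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Ooguri-Vafa symplectic form as a boundary integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tulli realized the Ooguri-Vafa space as a space of framed wild harmonic bundles, and Nackan proved that its holomorphic symplectic form is a regularized Atiyah-Bott form on the associated flat connections.
We give a short proof of Nackan's theorem, without spectral networks, abelianization, or gluing.
It is enough to evaluate the form when one of its two arguments preserves the formal monodromy.
Such a variation has a primitive which is asymptotically diagonal at infinity, and one application of Stokes' theorem finishes the calculation.
\end{abstract}

\maketitle

\section{Introduction}

The Ooguri-Vafa space $\Mov$ \cite{OV96} is a hyperk\"ahler four-manifold which is expected to model Hitchin moduli spaces near their generic singular fibres \cite{GMN10, GMN13}.
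Its twistor family of holomorphic symplectic forms is given on a dense open set by
\begin{equation} \label{eq:ov}
    \Omega^\ov_\zeta = -\frac{1}{4\pi^2} \, d\log \Xe(\zeta) \wedge d\log \Xm(\zeta), \qquad \zeta \in \C^*,
\end{equation}
where $\Xe$ and $\Xm$ are the electric and magnetic coordinates of \cite{GMN10}.

Tulli \cite{Tul25} identified $\Mov$ with a space $\Xfr$ of framed rank $2$ harmonic bundles on $\CP^1$, singular at $\infty$, in such a way that $\Xe$ and $\Xm$ become Stokes data of the associated flat connections $\nabla_\zeta$.
The Atiyah-Bott integral \cite{AB83} of two variations of $\nabla_\zeta$ diverges logarithmically.
Nackan \cite{Nac24} subtracted the divergence to define a form $\Omega^\reg_\zeta$ (Definition~\ref{def:reg} below), and proved the following as his main result.

\begin{theoremalph}[{\cite[Theorem A]{Nac24}}; Theorem~\ref{thm:main} below] \label{thm:A}
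    For every $\zeta \in \C^*$, Tulli's identification $\Mov \cong \Xfr$ gives
    \[
        \Omega^\ov_\zeta = -\frac{1}{4\pi^2} \, \Omega^\reg_\zeta .
    \]
\end{theoremalph}

The proof in \cite{Nac24} abelianizes $\nabla_\zeta$ along a spectral network, lifts the framing to the spectral curve, and shows that this preserves the regularized form.
It then glues a truncation of the spectral curve into a torus, and matches the periods on the torus with $\Xe$ and $\Xm$ for each of the two generic network topologies.

In this paper we work directly in the plane.
We deduce Theorem~\ref{thm:A} from a formula for the regularized form in terms of two Stokes multipliers $a$ and $b$, which holds whether or not the connections come from harmonic bundles.

\begin{theoremalph}[=\,Theorem~\ref{thm:stokes}] \label{thm:B}
    On any framed family of flat connections,
    \[
        \Omega^\reg = \frac{db \wedge da}{1 + ab}.
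    \]
\end{theoremalph}

\subsection{Summary and strategy}

Write the formal monodromy as $\Xe = e^{2\pi\mu}$.
Since $\C$ is simply connected, it satisfies $\Xe = 1 + ab$.
The argument has three steps.
\begin{enumerate}
    \item Every complex plane of variations contains a nonzero vector with $\dot\mu = 0$.
    So a $2$-form is determined by its contractions with such vectors.

    \item If $\dot\mu = 0$ then $ab$ is stationary, so generically $(\dot a, \dot b) = 2c\,(a, -b)$ for some $c \in \C$.
    This is the effect of rescaling the framing.
    Accordingly the variation is an infinitesimal gauge transformation $\nabla u$, and $u$ is asymptotic to one and the same diagonal matrix in all directions at $\infty$.

    \item Stokes' theorem turns the Atiyah-Bott integral into an integral of $u$ over a large circle.
    The logarithmic part of $u$ cancels the regularization term, and its constant part gives $-4\pi c \, d\mu$.
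\end{enumerate}
The only analysis required is an estimate for the decaying flat sections and their variations, which we prove in Lemma~\ref{lem:sections}.
The definition of $\Omega^\reg_\zeta$, including the convention on tangent spaces (Remark~\ref{rem:families}), is that of \cite{Nac24}, but we use none of the results proved there.
We do not discuss the semiflat theorems of that paper.

\subsection{Relation to earlier work}

For meromorphic connections, the symplectic form has been computed in terms of Stokes data by Flaschka-Newell \cite{FN82}, Woodhouse \cite{Woo01}, Krichever \cite{Kri02}, Boalch \cite{Boa01b, Boa07}, and Bertola-Tarricone \cite{BT22}.
The idea of evaluating a boundary integral by means of sectorial solutions comes from this literature; see especially \cite{Boa01b, Boa07}.
Boalch also showed that the exponent of formal monodromy is a moment map for the torus action on framings \cite{Boa01a, Boa07}, and Corollary~\ref{cor:moment} is the analogue of that fact for the regularized form.
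Up to sign, the form in Theorem~\ref{thm:B} is the rank one case of Van den Bergh's form \cite{VdB08}, which is identified with a form on Stokes data in \cite{Boa14}.
The proof of Lemma~\ref{lem:sections} uses Levinson's integral equation \cite{Lev48}.

These computations of the symplectic form do not treat the cutoff integral of \cite{Nac24}, in which the coefficients of both $dz/z$ and $d\bar z/\bar z$ vary.
What we add is the observation that here the moment map identity determines the whole form, and that it has a direct proof in which the Stokes jumps contribute nothing.

\subsection{Organization of the paper}

Section~\ref{sec:setup} contains the definitions and the statement of Tulli's theorem.
In Section~\ref{sec:sections} we construct the decaying flat sections, and in Section~\ref{sec:computation} we prove the two theorems.

\section{Background and setup}
\label{sec:setup}

Throughout, $\zeta \in \C^*$ is fixed, $H = \diag(1,-1)$, and $w = 1/z = re^{i\theta}$ is the coordinate at $\infty$.
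We regard $\theta$ as a real variable, so functions of $(r, \theta)$ may be multivalued in $w$.

\subsection{Framed connections}

A \emph{framed harmonic bundle} \cite{Tul25} consists of an $\SU(2)$-bundle $(E,h)$ on $\CP^1$, a solution $(\bar\partial_E, \varphi)$ of Hitchin's equations on $E|_\C$ with $\tr\varphi = 0$ and $\det \varphi = -(z^2 + 2m)\,dz^2$, and an $\SU(2)$-frame at $\infty$.
The frame is required to have a local extension in which, up to regular terms,
\[
    \varphi = -H \Big( \frac{dw}{w^3} + m \frac{dw}{w} \Big), \qquad
    \bar\partial_E = \bar\partial - \frac{m^{(3)}}{2} H \frac{d\bar w}{\bar w}.
\]
Here $m \in \C$ and $m^{(3)} \in (-\frac12, \frac12]$.
We write $\Xfr$ for the set of isomorphism classes with $-2im$ in the base of the Ooguri-Vafa space of cutoff $\Lambda = 4i$.

Since $\SU(2)$ is simply connected, the local frame extends to a global one.
In this frame the flat connection $\nabla_\zeta = \zeta^{-1}\varphi + D_h + \zeta \varphi^{\dagger_h}$, where $D_h$ is the Chern connection, has the form $d + A$ with $A$ traceless.
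Near $w = 0$,
\begin{equation} \label{eq:framed}
    A = H\,dQ + B, \qquad
    Q = \tfrac12 \big( \zeta^{-1} w^{-2} + \zeta \bar w^{-2} \big) + \lambda \log r + \mu\theta,
\end{equation}
where $B$ is regular and
\[
    \lambda = -(\zeta^{-1} m + \zeta \bar m), \qquad
    \mu = -i (\zeta^{-1} m - m^{(3)} - \zeta \bar m).
\]
We will only need regular terms to be bounded, and we allow $\lambda$ and $\mu$ to be arbitrary.

\begin{definition}[Framed families] \label{def:family}
    A \emph{framed family} over a manifold $T$ is a smooth family of flat connections $\nabla = d + A$ on the trivial rank $2$ bundle over $\C$, with $A$ traceless and of the form \eqref{eq:framed} near $w=0$, such that:
    \begin{itemize}
        \item $\lambda$ and $\mu$ are smooth complex functions on $T$;
        \item the coefficients of $dw$ and $d\bar w$ in $B$, and their first derivatives along $T$, are bounded near $w=0$, locally uniformly on $T$.
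    \end{itemize}
\end{definition}

Given tangent vectors $v$ and $v'$ at a point of $T$, we denote derivatives along them by a dot and a prime respectively.
Both derivatives and differential forms are extended to complex tangent vectors by linearity.

\subsection{The regularized Atiyah-Bott form}

For a framed family we have
\begin{equation} \label{eq:variation}
    \dot A = \big( \dot\mu H + O(r) \big)\, d\theta + \big( \dot\lambda H + O(r) \big)\, \frac{dr}{r},
\end{equation}
and likewise for $A'$.
Let $C_R$ be the disc $\{|z| \le 1/R\} = \{|w| \geq R\}$.

\begin{definition}[Regularized form, {\cite[Definition A]{Nac24}}] \label{def:reg}
    The $2$-form $\Omega^\reg$ on $T$ is
    \begin{equation} \label{eq:reg}
        \Omega^\reg(v, v') = \lim_{R \to 0} \left[ \int_{C_R} \tr (\dot A \wedge A') - 4\pi \log R \cdot (\dot\mu \lambda' - \mu' \dot\lambda) \right].
    \end{equation}
\end{definition}

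(In \cite{Nac24} the regularization term is written using the matrices $\dot\mu H$, $\dot\lambda H$, etc.; the factor $4\pi$ is $2\pi \tr H^2$.)
By \eqref{eq:variation},
\[
    \tr(\dot A \wedge A') = \Big( -\frac{2}{r} (\dot\mu\lambda' - \mu'\dot\lambda) + O(1) \Big)\, dr \wedge d\theta .
\]
Hence the limit exists locally uniformly on $T$, and $\Omega^\reg$ is continuous.

\begin{remark}[Tangent spaces] \label{rem:families}
    The form $\Omega^\reg_\zeta$ on $\Xfr$ is defined in \cite[Section 2.2]{Nac24} under the standing convention that variations in $\Xfr$ are represented by variations of framed form.
    We keep this convention, in the following precise sense.
    Locally on $\Xfr \cong \Mov$, representatives are chosen whose connections $\nabla_\zeta$ make up a framed family, and $\Omega^\reg_\zeta$ is the form \eqref{eq:reg} of this family.\footnote{In a family passing through $m^{(3)} = \frac12$, we let $m^{(3)}$ leave the interval $(-\frac12, \frac12]$. It is brought back by the change of frame $(w/|w|)^{\pm H}$ near $\infty$, which is independent of the parameters and so does not affect \eqref{eq:reg}.}
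    The proof below applies to any such choice.
\end{remark}

\subsection{Stokes data and Tulli's correspondence}

Choose $\theta_1 \in \R$ with $2\theta_1 + \arg\zeta \in 2\pi\Z$, and for $j \in \Z$ put
\[
    \theta_j = \theta_1 + (j-1)\frac{\pi}{2}, \qquad \epsilon_j = (-1)^{j-1}.
\]
The rays $\theta = \theta_j$ are the anti-Stokes rays.
With $\kappa = \frac12(|\zeta| + |\zeta|^{-1}) > 0$, we have
\begin{equation} \label{eq:ReQ}
    \epsilon_j \Re Q = \kappa r^{-2} \cos 2(\theta - \theta_j) + \epsilon_j \Re(\lambda \log r + \mu\theta).
\end{equation}

The Stokes data of $\nabla_\zeta$ are defined using flat frames $\Phi_j$ which satisfy $\Phi_j e^{QH} \to 1$ as $r \to 0$ in a sector containing the rays $\theta_j$ and $\theta_{j+1}$.
In particular, the Stokes multipliers $a$ and $b$ are defined by
\begin{equation} \label{eq:stokes-matrices}
    \Phi_2 = \Phi_1 \begin{pmatrix} 1 & 0 \\ a & 1 \end{pmatrix}, \qquad
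    \Phi_3 = \Phi_2 \begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}.
\end{equation}

The identification in Theorem~\ref{thm:A} is the following one.
We state it in the conventions of \cite[Sections 2.2--2.3]{Nac24}.

\begin{theorem}[Tulli, {\cite[Theorem 1.1]{Tul25}}] \label{thm:tulli}
    There is a bijection $\Mov \cong \Xfr$ under which the coordinates in \eqref{eq:ov} are
    \[
        \Xe = e^{2\pi\mu}, \qquad
        \Xm = \begin{cases}
            a & \text{if } \Re(\zeta^{-1} m) > 0, \\
            -1/b & \text{if } \Re(\zeta^{-1} m) < 0.
        \end{cases}
    \]
\end{theorem}

Here $\theta_1$ is selected by a rule depending on $m$ and $\zeta$.
We only need to know that this choice is locally constant on a dense open subset of $\Mov$.

\section{Decaying flat sections}
\label{sec:sections}

Fix a framed family and a choice of $\theta_1$.
Let $e_j$ be the first standard basis vector of $\C^2$ for odd $j$ and the second for even $j$, so that $He_j = \epsilon_j e_j$.
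Since $\C$ is simply connected, local flat sections extend to all of $\C$.
Since $A$ is traceless, the determinant $s \wedge \tilde s$ of two flat sections is constant on $\C$.

\begin{lemma}[Asymptotics with parameters] \label{lem:sections}
    For each $j \in \Z$ there is a unique flat section $s_j$ such that $f_j := e^{\epsilon_j Q} s_j$ tends to $e_j$ as $r \to 0$ along the ray $\theta = \theta_j$.
    It is of class $C^1$ in the parameters, and
    \begin{equation} \label{eq:asymptotics}
        f_j = e_j + O(r), \qquad \dot f_j = O(r)
    \end{equation}
    uniformly for $|\theta - \theta_j| \le \pi/2$.
\end{lemma}

\begin{proof}
    By \eqref{eq:ReQ}, two such sections both decay along the ray, so their determinant is zero.
    They are therefore proportional, and equal by the normalization.

    For existence, we work locally on $T$ and drop the index from $\epsilon_j, e_j, f_j$.
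    Fix a small $r_0$.
    For a point $p = (r, \theta)$ with $0 < r \le r_0$ and $|\theta - \theta_j| \le \pi/2$, let $\gamma_p$ be the path which leaves $w = 0$ along the ray $\theta_j$ and then follows the circle of radius $r$ to $p$.
    The section $e^{-\epsilon Q} f$ is flat if and only if $df + (H - \epsilon) f\,dQ + Bf = 0$.
    As $(H - \epsilon)e = 0$, this equation holds along all the paths $\gamma_p$ provided that
    \begin{equation} \label{eq:volterra}
        f = e + Kf, \qquad
        (Kf)(p) := -\int_{q \in \gamma_p} e^{(Q(q) - Q(p))(H - \epsilon)} B(q) f(q).
    \end{equation}

    The exponential in \eqref{eq:volterra} is diagonal, with entries $1$ and $e^{2\epsilon(Q(p) - Q(q))}$.
    By \eqref{eq:ReQ}, the function $\epsilon \Re Q$ decreases along the radial part of $\gamma_p$ if $r_0$ is small, and it can increase by at most $\pi|\mu|/2$ along the arc.
    So the exponential is bounded.
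    Its derivatives along $T$ are $O(1 + \log (r/|q|))$, because only $\lambda$ and $\mu$ vary in $Q$; here $|q| \le r$ is the radius of $q$ in the $w$-plane.
    Moreover
    \[
        \int_{\gamma_p} \Big( 1 + \log \frac{r}{|q|} \Big) |dw| \le \Big( 2 + \frac{\pi}{2} \Big) r.
    \]
    Let $\dot K$ be the operator obtained by differentiating the kernel of $K$ along a coordinate vector field on $T$.
    The bounds on $B$ and $\dot B$ now give a constant $M$ such that
    \[
        |Kf(p)|, \ |\dot K f(p)| \le M r \sup\nolimits_{\gamma_p} |f|.
    \]
    By induction and dominated convergence, $K^n e$ is $C^1$ in the parameters, with $|K^n e| \le (Mr)^n$ and with derivative at most $n (Mr)^n$.
    Shrink $r_0$ so that $Mr_0 \le \frac12$.
    Then $f = \sum_{n \ge 0} K^n e$ solves \eqref{eq:volterra}, is $C^1$ in the parameters, and satisfies \eqref{eq:asymptotics}.

    Finally, let $s_j$ be the flat section on $\C$ which agrees with $e^{-\epsilon Q} f$ at $(r_0, \theta_j)$.
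    Both are parallel along the ray and along each arc, so they agree at every $p$.
\end{proof}

The section $s_j$ is obtained by parallel transport from a $C^1$ initial value.
Hence $\dot s_j$ is smooth on $\C$, and differentiating $\nabla s_j = 0$ gives
\begin{equation} \label{eq:linearized}
    \nabla \dot s_j = -\dot A s_j.
\end{equation}

\begin{lemma}[Monodromy relation] \label{lem:relations}
    The pairs $(s_j, s_{j+1})$ are frames, and there are $C^1$ functions $a, b$ on $T$ such that
    \begin{equation} \label{eq:relations}
        s_3 = s_1 + a s_2, \qquad s_4 = s_2 + b s_3, \qquad s_5 = e^{-2\pi\mu} s_1.
    \end{equation}
    Furthermore,
    \begin{equation} \label{eq:monodromy}
        e^{2\pi\mu} = 1 + ab.
    \end{equation}
\end{lemma}

\begin{proof}
    For $\theta_j \le \theta \le \theta_{j+1}$ we have $s_j \wedge s_{j+1} = f_j \wedge f_{j+1} \to e_j \wedge e_{j+1}$.
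    Therefore
    \[
        s_1 \wedge s_2 = s_3 \wedge s_2 = s_3 \wedge s_4 = s_5 \wedge s_4 = 1.
    \]
    This gives the first two relations, with $a = s_1 \wedge s_3$ and $b = s_4 \wedge s_2$.
    The third follows from uniqueness, since $Q$ increases by $2\pi\mu$ when $\theta$ increases by $2\pi$.
    Then $e^{2\pi\mu} = s_1 \wedge s_4 = s_1 \wedge (s_2 + bs_3) = 1 + ab$.
\end{proof}

By the uniqueness in Lemma~\ref{lem:sections}, the frames in \eqref{eq:stokes-matrices} are $\Phi_1 = (s_1, s_2)$, $\Phi_2 = (s_3, s_2)$, and $\Phi_3 = (s_3, s_4)$.
So the functions $a$ and $b$ in \eqref{eq:relations} are the Stokes multipliers of Theorem~\ref{thm:tulli}.

\section{Computing the regularized form}
\label{sec:computation}

\subsection{Variations which preserve the formal monodromy}

In this subsection $v$ is a complex tangent vector to $T$ such that
\begin{equation} \label{eq:scaling}
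    \dot a = 2ca, \qquad \dot b = -2cb
\end{equation}
for some $c \in \C$.
By \eqref{eq:monodromy}, it satisfies $\dot\mu = 0$.

\begin{prop}[Global primitive] \label{prop:primitive}
    There is a smooth matrix-valued function $u$ on $\C$ with $du + [A, u] = \dot A$ and
    \begin{equation} \label{eq:u}
        u = (c + \dot\lambda \log r) H + O(r |\log r|)
    \end{equation}
    as $r \to 0$, uniformly in $\theta$.
\end{prop}

\begin{proof}
    Put $\sigma_j = \epsilon_j c s_j - \dot s_j$.
    Differentiating \eqref{eq:relations} and using \eqref{eq:scaling} and $\dot\mu = 0$, we find
    \begin{align*}
        \sigma_3 &= c(s_1 + as_2) - \dot s_1 - a \dot s_2 - 2ca s_2 = \sigma_1 + a\sigma_2, \\
        \sigma_4 &= -c(s_2 + bs_3) - \dot s_2 - b \dot s_3 + 2cb s_3 = \sigma_2 + b\sigma_3, \\
        \sigma_5 &= e^{-2\pi\mu} \sigma_1.
    \end{align*}
    These are the same linear relations as those satisfied by the $s_j$.
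    So if we define $u$ by $us_1 = \sigma_1$ and $us_2 = \sigma_2$, then $us_j = \sigma_j$ for all $1 \le j \le 5$.
    By \eqref{eq:linearized},
    \[
        (du + [A,u])\, s_j = \nabla (u s_j) = \nabla \sigma_j = \dot A s_j,
    \]
    which proves the first claim.

    Now substitute $s_j = e^{-\epsilon_j Q} f_j$ into $us_j = \sigma_j$.
    Since $\dot Q = \dot\lambda \log r$, this gives
    \[
        u f_j = \epsilon_j (c + \dot\lambda \log r) f_j - \dot f_j.
    \]
    For $1 \le j \le 4$, the estimates \eqref{eq:asymptotics} apply to both $f_j$ and $f_{j+1}$ on the quadrant $\theta_j \le \theta \le \theta_{j+1}$.
    There these two vectors are within $O(r)$ of the eigenbasis $e_j, e_{j+1}$ of $H$, and their variations are $O(r)$.
    Hence \eqref{eq:u} holds on each of the four quadrants, which together cover all directions.
\end{proof}

\begin{cor}[Moment map identity] \label{cor:moment}
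    For every tangent vector $v'$ at the same point,
    \[
        \Omega^\reg(v, v') = -4\pi c \mu'.
    \]
\end{cor}

\begin{proof}
    Differentiating the flatness equation shows that $A'$ is $\nabla$-closed, and so $\tr(\dot A \wedge A') = d \tr(uA')$.
    The boundary of $C_R$ is oriented by decreasing $\theta$.
    By Stokes' theorem, \eqref{eq:variation}, and \eqref{eq:u},
    \[
        \int_{C_R} \tr(\dot A \wedge A')
        = -\int_0^{2\pi} \tr \big( u\, (\mu' H + O(R)) \big)\, d\theta
        = -4\pi (c + \dot\lambda \log R) \mu' + O(R |\log R|).
    \]
    Since $\dot\mu = 0$, the regularization term in \eqref{eq:reg} is $+4\pi \dot\lambda \mu' \log R$.
    Add it and let $R \to 0$.
\end{proof}

\subsection{Completing the proof}

\begin{theorem}[Regularized form and Stokes multipliers] \label{thm:stokes}
    On any framed family,
    \[
        \Omega^\reg = \frac{db \wedge da}{1 + ab}.
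    \]
\end{theorem}

\begin{proof}
    Both sides are continuous, so it suffices to prove the identity on a dense subset of $T$.
    We may therefore work at a point where either $(a,b) \neq (0,0)$, or $a$ and $b$ vanish identically nearby.

    Any two-dimensional space of complex tangent vectors has a basis $v, v'$ with $\dot\mu = 0$.
    Both sides are bilinear and alternating, so it is enough to compare them on such pairs.
    By \eqref{eq:monodromy} we have $b \dot a + a \dot b = 0$.
    If $(a,b) \neq (0,0)$, this says that \eqref{eq:scaling} holds for some $c$.
    In the other case \eqref{eq:scaling} holds with $c = 0$.
    Using \eqref{eq:monodromy} again, and then Corollary~\ref{cor:moment},
    \[
        \frac{db \wedge da}{1 + ab}(v, v')
        = \frac{\dot b a' - \dot a b'}{1 + ab}
        = -2c\, \frac{(ab)'}{1 + ab}
        = -4\pi c\mu'
        = \Omega^\reg(v, v'). \qedhere
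    \]
\end{proof}

\begin{theorem}[Ooguri-Vafa and Atiyah-Bott] \label{thm:main}
    On $\Mov \cong \Xfr$, we have $\Omega^\ov_\zeta = -\frac{1}{4\pi^2} \Omega^\reg_\zeta$.
\end{theorem}

\begin{proof}
    Consider a dense open subset of $\Mov$ on which \eqref{eq:ov} holds, $\Re(\zeta^{-1} m) \neq 0$, $m^{(3)} \neq \frac12$, and $\theta_1$ is locally constant.
    On this set, Theorem~\ref{thm:tulli} and \eqref{eq:monodromy} give
    \[
        d\log\Xe = \frac{b\,da + a\,db}{1 + ab}, \qquad
        d\log\Xm = \frac{da}{a} \quad \text{or} \quad -\frac{db}{b}.
    \]
    In either case, by Theorem~\ref{thm:stokes},
    \[
        d\log\Xe \wedge d\log\Xm = \frac{db \wedge da}{1 + ab} = \Omega^\reg_\zeta.
    \]
    This is the required identity, by \eqref{eq:ov}.
    Since $\Omega^\ov_\zeta$ and $\Omega^\reg_\zeta$ are both continuous, it extends to all of $\Mov$, including the walls $\Re(\zeta^{-1} m) = 0$ and the singular fibre $m = 0$.
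\end{proof}

\begin{thebibliography}{GMN13}

\bibitem[AB83]{AB83}
M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. A \textbf{308} (1983), 523--615.

\bibitem[Boa01a]{Boa01a}
P.~Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. \textbf{163} (2001), 137--205.

\bibitem[Boa01b]{Boa01b}
P.~Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. \textbf{146} (2001), 479--506.

\bibitem[Boa07]{Boa07}
P.~Boalch, \emph{Quasi-Hamiltonian geometry of meromorphic connections}, Duke Math. J. \textbf{139} (2007), 369--405.

\bibitem[Boa14]{Boa14}
P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. (2) \textbf{179} (2014), 301--365.

\bibitem[BT22]{BT22}
M.~Bertola and S.~Tarricone, \emph{Stokes manifolds and cluster algebras}, Comm. Math. Phys. \textbf{390} (2022), 1413--1457.

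\bibitem[FN82]{FN82}
H.~Flaschka and A.~C. Newell, \emph{The inverse monodromy transform is a canonical transformation}, Nonlinear problems: present and future, North-Holland Math. Stud., vol.~61, 1982, pp.~65--89.

\bibitem[GMN10]{GMN10}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. \textbf{299} (2010), 163--224.

\bibitem[GMN13]{GMN13}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013), 239--403.

\bibitem[Kri02]{Kri02}
I.~Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. \textbf{2} (2002), 717--752.

\bibitem[Lev48]{Lev48}
N.~Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. \textbf{15} (1948), 111--126.

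\bibitem[Nac24]{Nac24}
D.~Nackan, \emph{Interpreting the Ooguri-Vafa symplectic form \`a la Atiyah-Bott}, 2024, arXiv:2409.19789.

\bibitem[OV96]{OV96}
H.~Ooguri and C.~Vafa, \emph{Summing up Dirichlet instantons}, Phys. Rev. Lett. \textbf{77} (1996), 3296--3298.

\bibitem[Tul25]{Tul25}
I.~Tulli, \emph{The Ooguri-Vafa space as a moduli space of framed wild harmonic bundles}, SIGMA \textbf{21} (2025), Paper No.~005, arXiv:1912.00261.

\bibitem[VdB08]{VdB08}
M.~Van~den Bergh, \emph{Non-commutative quasi-Hamiltonian spaces}, Poisson geometry in mathematics and physics, Contemp. Math., vol.~450, 2008, pp.~273--299.

\bibitem[Woo01]{Woo01}
N.~M.~J. Woodhouse, \emph{The symplectic and twistor geometry of the general isomonodromic deformation problem}, J. Geom. Phys. \textbf{39} (2001), 97--128.

\end{thebibliography}

\end{document}
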